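\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
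\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Isomorphisms of surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the problem of deciding whether two projective surfaces are
isomorphic, over a finite field or over its algebraic closure.
We give an algorithm for all surfaces of Kodaira dimension other than
$1$, with no restriction on their singularities or automorphism groups.
For the class of all surfaces, we show that the problem over finite fields
is equivalent to computing ranks of elliptic curves over global function
fields; in particular, it is decidable if the Tate conjecture holds.
The main tool is valid over any perfect field:
on a smooth surface, any two polarizations with bounded invariants are
joined by a chain of such polarizations with steps of bounded size.
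\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$.
By a \emph{surface} we mean a geometrically integral projective
$k$-scheme of dimension $2$; it need not be smooth or normal.
The \emph{isomorphism problem} asks for an algorithm which, given
equations for two varieties, decides whether they are isomorphic.
It was raised by B.~Totaro in 2007 and appears in B.~Poonen's survey
of decision problems~\cite[\S 12]{Poo14}.

Suppose that $X$ and $X'$ are surfaces embedded in projective spaces.
Define the \emph{degree} of an isomorphism $\phi : X \to X'$ to be the
intersection number
\[ \deg \phi = \calO_X(1) \cdot \phi^*\calO_{X'}(1) \ . \]
It is not hard to decide whether there is an isomorphism of a given
degree.
The difficulty is to know when the search may stop.

For smooth surfaces of general type, the canonical class bounds the
degree of every isomorphism.
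In contrast, the blow up of $\bbP^2$ in the nine base points of a general
pencil of cubics has automorphisms of arbitrarily large degree.
One must then show that an isomorphism can be made small by composing it
with an automorphism, although the automorphism group may be very
complicated.
Over $\bbC$ it can be discrete and not finitely generated~\cite{DO19},
even for a rational surface~\cite{DOYZ26}.

Earlier algorithms are mostly stated over $\overline{\bbQ}$.
They treat smooth curves (see~\cite{BGGP05} and~\cite{Yas21}) and
varieties of general type (see~\cite{Poo14}).
T.~Yasuda~\cite{Yas21} added projective schemes of dimension $1$, smooth
varieties with big anticanonical class, and K3 surfaces with finite
automorphism group.
In all these cases the automorphism group has finitely many components.
Maps of bounded degree were studied by T.~T.~Truong~\cite{Tru18}.
Over a finite field, we know of no earlier algorithm for rational surfaces
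or for K3 surfaces in general.

Our main result is the following.
For a singular surface, the Kodaira dimension and the Tate conjecture
refer to a resolution.

\begin{thm} \label{thm:main}
There is an algorithm which, given surfaces $X$ and $X'$ over a finite
field $k$, decides whether they are isomorphic over $k$ and whether they
are isomorphic over $\kbar$.
Its answers are always correct, and it terminates provided that
\begin{enumerate}
\item[(a)] the Kodaira dimension of $X$ is not $1$, or
\item[(b)] $X$ satisfies the Tate conjecture over every finite extension
of $k$.
\end{enumerate}
\end{thm}

We do not obtain an unconditional algorithm in Kodaira dimension $1$.
However, we can say exactly what is missing: it is a well-known open
problem of arithmetic.

\begin{thm} \label{thm:equiv}
An algorithm for any one of the following problems yields algorithms for
the other two:
\begin{enumerate}
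\item[(a)] deciding whether two surfaces over a finite field $k$ are
isomorphic over $k$,
\item[(b)] the same problem for smooth surfaces,
\item[(c)] computing the rank of an elliptic curve over a global function
field.
\end{enumerate}
An algorithm for \textup{(c)} also decides isomorphism over $\kbar$ for
all surfaces.
\end{thm}

The proofs do not require a description of the nef cone or of the
automorphism group.
In Theorem~\ref{thm:chain} we join any two polarizations with bounded
invariants by a chain of polarizations with bounded invariants and
bounded steps.
The bounds are computable from a few numerical invariants, one of which
is the discriminant of the N\'eron--Severi lattice.
Over a finite field there are only finitely many polarized surfaces with
bounded invariants.
A long chain must therefore repeat an isomorphism class, and each
repetition provides an automorphism which shortens the chain.

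Several ingredients have a history.
Producing maps from the finiteness of polarized varieties over a finite
field goes back to J.~Tate~\cite{Tat66a}.
The finiteness of polarizations of given degree modulo automorphisms is
due to M.~S.~Narasimhan and M.~V.~Nori~\cite{NN81} for abelian varieties
and to H.~Sterk~\cite{Ste85} for K3 surfaces;
see also~\cite{BLvL20} and~\cite{Ogu20}.
For K3 surfaces, a polarization is bounded in terms of the discriminant
in~\cite{LMS14}.
We view the nef cone inside hyperbolic space as in, for example,
\cite{Tot10}.
Computing the Picard number by means of the Tate conjecture is a standard
idea, developed in~\cite{PTvL15}.

Section~\ref{sec:prelims} collects conventions and elementary facts.
Chains of polarizations are constructed in Section~\ref{sec:chains} and
shortened in Section~\ref{sec:reduction}.
Theorems~\ref{thm:main} and~\ref{thm:equiv} are proved in
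Sections~\ref{sec:algorithm} and~\ref{sec:elliptic}.
In Section~\ref{sec:forms}, the same methods are used to list the twisted
forms of a smooth surface.

\section{Preliminaries}
\label{sec:prelims}

All base fields $k$ are perfect.
We write $\kbar$ for an algebraic closure and $\overline{X}$ for the base
change of $X$ to $\kbar$.
A \emph{curve} on a surface over $k$ is an integral closed subscheme of
dimension $1$; it may be geometrically reducible.

\subsection{Algorithms}

Schemes over a finite field are given by homogeneous equations, and
morphisms by their graphs.
We use freely that one can compute radicals, irreducible components,
normalizations, blow ups, Hilbert polynomials, intersection numbers, and
direct images of coherent sheaves.
An object with a decidable property which is known to exist can be found
by enumeration.
We make no attempt at efficiency.

By Gotzmann's theorem~\cite{Got78}, a closed subscheme of projective space
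with a given Hilbert polynomial is cut out by forms of degree $e$, for any
$e$ exceeding a number computable from that polynomial.
The following lemma is standard; compare~\cite{Tru18}
and~\cite{Yas21}.

\begin{lem} \label{lem:search}
Given surfaces $X$, $X'$ over a finite field $k$ and an integer $D$, one
can decide whether there is an isomorphism of degree at most $D$ over $k$,
and likewise over $\kbar$.
\end{lem}

\begin{proof}
Let $p$ and $p'$ be the Hilbert polynomials of $X$ and $X'$.
For an isomorphism $\phi$, the function
$\chi(\calO_X(a) \otimes \phi^*\calO_{X'}(b))$ is a quadratic polynomial
in which $ab$ has coefficient $\deg \phi$.
So the graph of $\phi$, in the Segre embedding, has Hilbert polynomial
\[ p(t) + p'(t) - p(0) + (\deg \phi)t^2 \ . \]
Thus we can compute $e$ such that the graph of every isomorphism of degree
at most $D$ is cut out by forms of degree $e$.
By Gotzmann's persistence theorem~\cite{Got78}, we may impose one of these
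Hilbert polynomials by rank conditions in degrees $e$ and $e+1$.

A closed subscheme of $X \times X'$ is the graph of an isomorphism if and
only if both projections are bijective on $\kbar$-points and injective on
tangent spaces.
Indeed, the projections are then surjective closed immersions into
reduced schemes.
All of these conditions are first-order in the coefficients of the forms.
We conclude by quantifier elimination over $\kbar$, and over $k$ by testing
the finitely many choices of coefficients.
\end{proof}

\subsection{The numerical lattice}

Let $Y$ be a smooth surface over $k$ with canonical class $K$.
Let $\Lambda = \Lambda(Y)$ be the group of line bundles on $Y$ modulo
numerical equivalence.
We denote its rank by $\rho(Y)$ and the absolute value of its discriminant
by $\delta(Y)$.
By the Hodge index theorem, its signature is $(1,\rho(Y)-1)$.

The \emph{positive cone} is the component of
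$\{ x \in \Lambda \otimes \bbR : x^2 > 0 \}$ containing the ample classes.
Let $\calH$ be the set of $P$ in the positive cone with $P^2 = 1$.
For $P \in \calH$, put
\[ \|x\|_P^2 = 2(x \cdot P)^2 - x^2 \ . \]
This Euclidean norm is obtained by changing the sign of the intersection
form on $P^\perp$.
Hence $\Lambda$ has covolume $\sqrt{\delta(Y)}$, and
\begin{equation} \label{eq:CS}
|x \cdot y| \le \|x\|_P \|y\|_P \ .
\end{equation}
If $x$ and $y$ lie in the closure of the positive cone, it follows that
\begin{equation} \label{eq:triangle}
x \cdot y \le 2 (x \cdot P)(P \cdot y) \ .
\end{equation}
Recall also that $P \cdot P' \ge 1$ for $P, P' \in \calH$.

\begin{lem} \label{lem:adjunction}
Every curve $C$ on $Y$ satisfies
$-C^2 \le |K \cdot C| + 2\rho(\overline{Y})$.
\end{lem}

\begin{proof}
We may assume $C^2 < 0$.
Let $C_1, \ldots, C_s$ be the geometric components of $C$.
They are conjugate, so $C_i \cdot C = C^2/s < 0$.
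The matrix $(C_i \cdot C_j)$ has non-negative entries off the diagonal
and negative row sums.
It is therefore non-singular, and $s \le \rho(\overline{Y})$.
By adjunction,
$C^2 + K \cdot C \ge \sum_i (C_i^2 + K \cdot C_i) \ge -2s$.
\end{proof}

We need the effective Matsusaka theorem of G.~Di~Cerbo and A.~Fanelli.
The next statement is Theorem~1.2 of~\cite{DF15}, with the largest of its
constants used in every case.

\begin{prop} \label{prop:matsusaka}
Let $A$ be an ample divisor on a smooth surface in positive characteristic,
with $A^2 \le c$ and $|K \cdot A| \le c$.
Then $mA$ is very ample for all $m > 2(2c+19)(3c+1)$.
\end{prop}

\section{Chains of Polarizations}
\label{sec:chains}

In this section $Y$ is a smooth surface over any perfect field, and $E$ is
an effective divisor on $Y$, possibly zero.
Later, $E$ will lie over the singular locus of a surface resolved by $Y$.

\begin{defn}
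A positive integer $d$ is a \emph{bound for $(Y,E)$} if
\[ \rho(\overline{Y}), \ \delta(Y), \ |K^2|, \ |E^2| \ \le d \ . \]
A \emph{$d$-polarization} is an ample class $H \in \Lambda$ such that
\[ H^2, \ |K \cdot H|, \ E \cdot H \ \le d \ . \]
A \emph{$d$-chain} is a sequence $A_0, \ldots, A_n$ of $d$-polarizations
with $A_i \cdot A_{i+1} \le d$ for all $i < n$.
\end{defn}

\begin{thm} \label{thm:chain}
There is a computable function $c(d)$, independent of the field, with the
following property.
If $d$ is a bound for $(Y,E)$, then any two $d$-polarizations are the ends
of a $c(d)$-chain.
\end{thm}

We will join the two classes by a path of real nef classes, and then
round the points of this path to integral ample classes.
Rounding is only possible where $\Lambda$ has no very short vectors, so
the path has to avoid the regions where such vectors occur.

For the rest of the section we fix a bound $d$, and call a quantity
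\emph{bounded} if it is at most a computable function of $d$.
Put $\eps = 1/(5d)$.
A \emph{cusp} is a primitive class $F \in \Lambda$ with $F^2 = 0$ in the
closure of the positive cone.
We do not require $F$ to be nef.
Define
\begin{align*}
\calC &= \{ P \in \calH : P \text{ is nef}, \ |K \cdot P| \le d, \
|E \cdot P| \le d \} \ , \\
U_F &= \{ P \in \calH : F \cdot P < \eps \} \ , \\
\calG &= \calC \setminus \textstyle\bigcup_F U_F \ ,
\end{align*}
where $F$ runs over the cusps.

Suppose $P \in \calH$ and $|K \cdot P| \le d$.
Then $\|K\|_P^2 \le 2d^2 + d$, so $\|K\|_P \le 2d$.
Lemma~\ref{lem:adjunction} and \eqref{eq:CS} now give
\begin{equation} \label{eq:curve}
\|C\|_P^2 \le 2(P \cdot C)^2 + 2d\|C\|_P + 2d
\end{equation}
for every curve $C$.
In the same way, $\|E\|_P \le 2d$ for $P \in \calC$.

\begin{lem} \label{lem:basic}
The sets above have the following properties.
\begin{enumerate}
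\item[(a)] If $P \in \calH$ is a non-negative linear combination of
elements of $\calC$, then $P \in \calC$.
The same holds for each $U_F$.
\item[(b)] The closures of the sets $U_F$ are pairwise disjoint, and a
compact subset of $\calH$ meets only finitely many of them.
\item[(c)] If $P \in \calC$ and $F \cdot P \le \eps$, then
$K \cdot F = E \cdot F = 0$.
\item[(d)] If $P \in \calG$, then $\|x\|_P \ge \eps$ for all non-zero
$x \in \Lambda$.
\item[(e)] If $H$ is a $d$-polarization, then $H/\sqrt{H^2} \in \calG$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P = \sum a_iP_i$ with $a_i \ge 0$ and $P_i \in \calH$, then
$1 = P^2 \ge (\sum a_i)^2$.
This proves (a).

For distinct cusps, \eqref{eq:triangle} gives
$1 \le F \cdot F' \le 2(F \cdot P)(F' \cdot P)$, whereas $2\eps^2 < 1$.
If $P_0$ is fixed and $F \cdot P \le \eps$ for some $P$ in a given compact
set, then \eqref{eq:triangle} gives an upper bound for
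$\|F\|_{P_0} = \sqrt{2}\, F \cdot P_0$.
This proves (b).

In (c), the integers $K \cdot F$ and $E \cdot F$ have absolute value at
most $2d \cdot \sqrt{2}\eps < 1$.

For (d), a non-zero $x$ with $\|x\|_P < 1$ has $x^2 = 0$ by
\eqref{eq:CS}.
It is then a multiple of a cusp $F$, and
$\|x\|_P \ge \sqrt{2}\, F \cdot P \ge \eps$.

For (e), note that $H^2 \ge 1$, and that
$F \cdot H/\sqrt{H^2} \ge 1/\sqrt{d} > \eps$ for every cusp $F$.
\end{proof}

The next lemma allows us to push a nef class away from a cusp.

\begin{lem} \label{lem:cusp}
Let $F$ be a cusp and let $Q_t$, for $0 \le t \le 1$, be a continuous path
in $\calH$ with $Q_0$ nef.
Suppose that, for every $t$, we have $F \cdot Q_t \le \eps$ and
$|K \cdot Q_t| \le d$, and that $Q_t + s_tF$ is nef for some $s_t \ge 0$.
Then every $Q_t$ is nef.
\end{lem}

\begin{proof}
Let $C$ be a curve.
If $F \cdot C \le 0$, then
$Q_t \cdot C \ge (Q_t + s_tF) \cdot C \ge 0$.

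Suppose instead that $F \cdot C \ge 1$, and that $Q_t \cdot C$ takes a
negative value.
By continuity, $Q \cdot C = 0$ for some point $Q$ of the path.
Then \eqref{eq:curve} forces $\|C\|_Q < 2d+1 \le 3d$.
Hence
\[ 1 \le F \cdot C \le \|F\|_Q \|C\|_Q \le 3\sqrt{2}\,d\eps < 1 \ , \]
which is absurd.
\end{proof}

\begin{prop} \label{prop:connected}
The set $\calG$ is path connected.
\end{prop}

\begin{proof}
Join two points of $\calG$ by a line segment and rescale it to lie in
$\calH$.
By Lemma~\ref{lem:basic}, the resulting arc lies in $\calC$ and meets
finitely many of the sets $U_F$, each in an open interval.
Let $P_0$ and $P_1$ be the ends of one of these intervals, so that
$F \cdot P_0 = F \cdot P_1 = \eps$.
It is enough to join $P_0$ to $P_1$ inside $\calG$.

Put $\lambda = (P_0 \cdot P_1 - 1)/\eps \ge 0$ and
\[ Q_t = (1-t)P_0 + tP_1 - t(1-t)\lambda F \ . \]
Expanding, we find $Q_t^2 = 1$ and $F \cdot Q_t = \eps$, so
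$Q_t \in \calH$.
By Lemma~\ref{lem:basic}(c), we have $|K \cdot Q_t| \le d$ and
$|E \cdot Q_t| \le d$.
Lemma~\ref{lem:cusp} shows that $Q_t$ is nef, and thus $Q_t \in \calC$.
Since $Q_t$ lies on the boundary of $U_F$, Lemma~\ref{lem:basic}(b) shows
that $Q_t \in \calG$.
\end{proof}

\begin{prop} \label{prop:rounding}
For every $P \in \calG$ there is an ample class $A \in \Lambda$ with
$\|A\|_P$ bounded.
\end{prop}

\begin{proof}
All norms are taken with respect to $P$.
Write $\rho = \rho(Y) \le d$.
By Hermite reduction, $\Lambda$ has a basis $e_1, \ldots, e_\rho$ with
\[ \textstyle\prod_i \|e_i\| \le (4/3)^{\rho(\rho-1)/4}\sqrt{\delta(Y)} \ . \]
Each factor is at least $\eps$, so $\mu = \sum_i \|e_i\|$ is bounded.
Every point of $\Lambda \otimes \bbR$ lies within distance $\mu$ of
$\Lambda$.

Call a curve $C$ \emph{short} if $\|C\| < 6d$, and \emph{long} otherwise.
For a long curve we have $2d\|C\| + 2d \le \|C\|^2/2$.
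Since $P$ is nef, \eqref{eq:curve} gives
\begin{equation} \label{eq:long}
P \cdot C \ge \|C\|/2 \ .
\end{equation}

Consider the linear inequalities $\sum_i x_i (e_i \cdot C) \ge 1$, where
$C$ runs over the short curves.
Their coefficients are integers of absolute value at most $6d\mu$, so
only finitely many distinct inequalities occur.
Any ample class is a solution.
A minimal face of the polyhedron of solutions is an affine space defined
by turning some of the inequalities into equations.
By Cramer's rule, it contains a rational point with bounded numerators and
denominators.
Clearing denominators, we obtain $N \in \Lambda$ with $\|N\|$ bounded and
$N \cdot C \ge 1$ for every short curve.

Set $a = 6d\mu + 1$ and $b = 2(a\|N\| + \mu) + 1$.
Choose $A \in \Lambda$ within distance $\mu$ of $aN + bP$.
Then $\|A\|$ is bounded and $\|A - bP\| < b/2$.
If $C$ is short, then $A \cdot C \ge a - 6d\mu > 0$.
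If $C$ is long, then \eqref{eq:long} gives
\[ A \cdot C \ge \left( b/2 - \|A - bP\| \right) \|C\| > 0 \ . \]
Finally, $A \cdot P > b/2$, while the component of $A$ in $P^\perp$ has
norm less than $b/2$.
Thus $A^2 > 0$, and $A$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $H$ and $H'$ be $d$-polarizations.
By Lemma~\ref{lem:basic}(e) and Proposition~\ref{prop:connected}, there are
points $P_0, \ldots, P_n$ of $\calG$, with $n \ge 1$, such that
\[ P_0 = H/\sqrt{H^2} \ , \qquad P_n = H'/\sqrt{H'^2} \ , \qquad
P_i \cdot P_{i+1} \le 2 \ . \]
Put $A_0 = H$ and $A_n = H'$.
For $0 < i < n$, let $A_i$ be the class obtained from $P_i$ by
Proposition~\ref{prop:rounding}.
There is a bounded $R$ with $\|A_i\|_{P_i} \le R$ for all $i$.
Then $A_i^2 \le R^2$, and both $|K \cdot A_i|$ and $E \cdot A_i$ are at
most $2dR$.
Two applications of \eqref{eq:triangle} give
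\[ A_i \cdot A_{i+1} \le
4 (A_i \cdot P_i)(P_i \cdot P_{i+1})(P_{i+1} \cdot A_{i+1})
\le 8R^2 \ . \qedhere \]
\end{proof}

\begin{example}[Nine points]
The detours in Proposition~\ref{prop:connected} do occur.
Let $Y$ be the blow up of the base points of a general pencil of cubics,
let $F = -K$, and let $g$ be translation by a section of infinite order.
For $H$ ample, put $M_n = H + (g^n)^*H$.
Then $F \cdot M_n$ is constant and $M_n^2 \to \infty$.
So the midpoint $M_n/\sqrt{M_n^2}$ lies in $U_F$ for large $n$.
\end{example}

\section{Reduction over Finite Fields}
\label{sec:reduction}

From now on $k = \bbF_q$.
Let $Y$ be a smooth surface and let $Z \subset Y$ be a closed subscheme of
dimension at most $1$, with inclusion $\iota$.
Let $E$ be the sum of the curves contained in $Z$.
We write $\Aut(Y,Z)$ for the group of $k$-automorphisms $g$ of $Y$ with
$g \circ \iota = \iota$.
This group fixes $K$ and $E$, so it takes $c$-chains to $c$-chains.

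\begin{thm} \label{thm:reduction}
Given $Y$, $Z$ and a bound $d$ for $(Y,E)$, one can compute an integer $D$
with the following property.
For any two $d$-polarizations $H$ and $H'$, there is $g \in \Aut(Y,Z)$ with
\[ H \cdot g^*H' \le D \ . \]
If $Z$ is empty, one may take $D = 2^{q^{c'(d)}}$ for a computable
function $c'$.
\end{thm}

\begin{proof}
Let $c = c(d)$.
Fix $m$ as in Proposition~\ref{prop:matsusaka} and put $e = m^2c$.
For each $c$-polarization $A$, choose a line bundle on $Y$ in the class
$A$.
Its $m$th power is very ample of degree at most $e$, and so has at most
$e+2$ independent sections.
Thus we may choose an embedding $j_A : Y \to \bbP^{e+1}$ over $k$ with
hyperplane class $mA$.
Define the \emph{label} of $A$ to be the pair
\[ \left( j_A(Y), \ j_A \circ \iota \right) \ . \]

We can compute an upper bound $\ell$ for the number of labels.
Indeed, a subvariety of degree at most $e$ is the set of common zeros of
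the forms of degree $e$ which vanish on it.
So there are at most $q^{M^2}$ possibilities for $j_A(Y)$, where
$M = \binom{2e+1}{e}$.
Next, let $p_Z$ be the Hilbert polynomial of $Z$ in the given embedding of
$Y$, and let $[Z]$ be the $1$-cycle of $Z$.
The graph of $j_A \circ \iota$ has Hilbert polynomial
$p_Z(t) + (mA \cdot [Z])t$.
Here $0 \le A \cdot [Z] \le zc$, where $z$ is the largest multiplicity in
$[Z]$.
Gotzmann's theorem then gives a computable bound for the number of these
graphs.

By Theorem~\ref{thm:chain}, there is a $c$-chain from $H$ to $H'$.
Among all $c$-chains from $H$ to a class $g^*H'$ with $g \in \Aut(Y,Z)$,
choose a shortest one $A_0, \ldots, A_n$.
Suppose that $A_r$ and $A_s$ have the same label, where $r < s$.
Then $h = j_{A_s}^{-1} \circ j_{A_r}$ belongs to $\Aut(Y,Z)$ and satisfies
$h^*A_s = A_r$.
Hence
\[ A_0, \ldots, A_r, \ h^*A_{s+1}, \ldots, h^*A_n \]
is a shorter chain ending at $(g \circ h)^*H'$, which is a contradiction.

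The labels are therefore distinct, and $n < \ell$.
Applying \eqref{eq:triangle} with $P = A_i/\sqrt{A_i^2}$ gives
$H \cdot A_{i+1} \le 2c\,(H \cdot A_i)$.
So we may take $D = (2c)^\ell$.
When $Z$ is empty we may take $\ell = q^{M^2}$, which gives the last
statement.
\end{proof}

\begin{example}[Dependence on $q$]
The least degree of an isomorphism cannot be bounded independently of
$q$.
Let $A$ be the square of an elliptic curve over $\bbF_p$, with a very ample
class $L$.
For a non-zero $x \in A(\overline{\bbF}_p)$, let $X_x$ be the blow up of
$A$ at $0$ and $x$, embedded by $3L - E_0 - E_x$.
An isomorphism $X_x \to X_y$ comes from an automorphism of $\overline{A}$
whose linear part $h$ satisfies $h(x) = \pm y$.
Its degree is $9L \cdot h^*L - 2$, so only finitely many $h$ give degree at
most $D$.
Choose $g \in \GL_2(\bbZ)$ different from $\pm h$ for all these $h$, and
choose $x$ outside the kernels of the maps $g \pm h$.
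Then $X_x \simeq X_{g(x)}$, but every isomorphism has degree greater
than~$D$.
\end{example}

\section{The Algorithm}
\label{sec:algorithm}

\subsection{Singular surfaces}

Let $X$ be a surface with singular locus $S$.
Let $\nu : Y \to X$ be the resolution obtained by alternately normalizing
and blowing up the singular points~\cite{Lip78}.
It is computable, is an isomorphism over $X \setminus S$, and commutes with
algebraic extension of $k$.
Isomorphisms of surfaces lift to their resolutions.
Let $E$ be the sum of the curves in $\nu^{-1}(S)$.

\begin{lem} \label{lem:descend}
One can compute a closed subscheme $Z \subset Y$ with support
$\nu^{-1}(S)$ such that every element of $\Aut(Y,Z)$ descends to an
automorphism of $X$.
\end{lem}

\begin{proof}
The coherent sheaf $\nu_*\calO_Y/\calO_X$ is killed by a power $\calI_S^a$
of the ideal of $S$.
For large $b$ we have
$\nu_*(\calI_S^b\calO_Y) \subset \calI_S^a\,\nu_*\calO_Y \subset \calO_X$
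by \cite[3.3.2]{EGA3}.
We find $b \ge 1$ with $\nu_*(\calI_S^b\calO_Y) \subset \calO_X$ by trial,
and let $\calI_Z = \calI_S^b\calO_Y$.

Let $g \in \Aut(Y,Z)$.
The map $\nu$ is closed and surjective, and is injective outside $Z$.
So $g$ induces a homeomorphism $\gamma$ of $X$ which fixes every point of
$S$.
Let $f$ be a section of $\calO_X$ on an open set $U$.
Then $g^*f$ is a section of $\nu_*\calO_Y$ on $\gamma^{-1}U$, and it lies
in $\calO_X$ away from $S$.
The open set $U \cap \gamma^{-1}U$ contains $S \cap \gamma^{-1}U$, and on
it $g^*f - f$ is a section of $\nu_*\calI_Z \subset \calO_X$.
Thus $g^*f$ is a section of $\calO_X$.
The same argument applies to $g^{-1}$.
\end{proof}

\subsection{Picard numbers}

The zeta function $\zeta_Y(t)$ can be computed by counting points, since
its total degree has an explicit bound~\cite{Bom78}.
By the Weil conjectures it determines the Betti number $b_2(Y)$, and
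$\rho(\overline{Y}) \le b_2(Y)$.
Let $r(Y)$ be the order of the pole of $\zeta_Y$ at $t = 1/q$.
One always has $\rho(Y) \le r(Y)$.
The \emph{Tate conjecture} for $Y$ asserts that equality
holds~\cite{Tat66b}.

If the conjecture holds over a finite extension of $k$, then it holds over
$k$.
It also passes to the image of a dominant rational map, and so is a
birational invariant (see~\cite{Tat94}).

\begin{prop} \label{prop:tate}
The Tate conjecture holds for smooth surfaces of Kodaira dimension at most
$0$ and for quasi-elliptic surfaces.
\end{prop}

\begin{proof}
We may enlarge $k$ and use the classification of~\cite{BM}.
Surfaces of negative Kodaira dimension and quasi-elliptic surfaces are
dominated by ruled surfaces.
Ruled, Enriques, bielliptic and quasi-bielliptic surfaces have
$\rho(\overline{Y}) = b_2(Y)$.
Abelian surfaces are treated in~\cite{Tat66a}.
The case of K3 surfaces is the combined result of
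\cite{NO85,Mau14,Cha13,MP15} and, in characteristic $2$,
\cite{KMP16,IIK21}.
\end{proof}

Let $k_1/k$ be the extension of degree $|\GL_{b_2(Y)}(\bbF_3)|$.
A finite subgroup of $\GL_n(\bbZ)$ embeds in $\GL_n(\bbF_3)$, so
$\Gal(\kbar/k_1)$ acts trivially on $\Lambda(\overline{Y})$.
Taking norms of line bundles, we see that
$\rho(Y_{k_1}) = \rho(\overline{Y})$.

\begin{prop} \label{prop:fromRho}
Given surfaces $X$, $X'$ and the number $\rho(Y)$, one can decide whether
$X \simeq X'$.
Given $\rho(Y_{k_1})$, one can decide whether
$\overline{X} \simeq \overline{X'}$.
If $Y$ is of general type, one can decide both without knowing either
number.
\end{prop}

\begin{proof}
Let $L$ be the pullback of $\calO_X(1)$ to $Y$.
Let $H$ be the sum of $L$ and a very ample class on $Y$.
We use primes for the corresponding objects attached to $X'$.
If an isomorphism $\phi$, over $k$ or $\kbar$, lifts to
$\psi : Y \to Y'$, then
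\[ \psi^*K' = K \ , \qquad \psi^*E' = E \ , \qquad
\deg \phi = L \cdot \psi^*L' \le H \cdot \psi^*H' \ . \]
By Lemma~\ref{lem:search}, it is enough to compute $D$ such that, if there
is any isomorphism, then there is one with $H \cdot \psi^*H' \le D$.

If $Y$ is of general type, find $m \ge 1$ such that $mK - H$ is effective.
Then every isomorphism satisfies $H \cdot \psi^*H' \le mK' \cdot H'$.

Now suppose that $\rho(Y)$ is given.
Enumerate curves on $Y$ until $\rho(Y)$ of them have non-zero Gram
determinant.
The absolute value of this determinant is at least $\delta(Y)$.
Hence we can compute a bound $d$ for $(Y,E)$ such that $H$ and $H'$ are
$d$-polarizations of $(Y,E)$ and $(Y',E')$ respectively.
For an isomorphism $\phi$ over $k$, the class $\psi^*H'$ is then a
$d$-polarization of $(Y,E)$.
Apply Theorem~\ref{thm:reduction} with $Z$ as in Lemma~\ref{lem:descend}.
We obtain $g \in \Aut(Y,Z)$ with $H \cdot (\psi \circ g)^*H' \le D$, where
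$D$ does not depend on $\phi$.
Since $g$ descends to $X$, the map $\psi \circ g$ is the lift of an
isomorphism $X \to X'$.

For isomorphisms over $\kbar$, replace $k$ by $k_1$ and compute $d$ as
above.
Now $\Lambda(Y)$ has finite index $i$ in $\Lambda(\overline{Y})$, and
$i^2 \le \delta(Y) \le d$.
Thus $i\psi^*H'$ lies in $\Lambda(Y)$ and is a $d^2$-polarization.
We conclude as before, using $d^2$ in place of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $Y$, $k_1$, $r(Y)$ and $r(Y_{k_1})$, and fix an ample class $H$ on
$Y$.
Run two searches in parallel.
The first looks for $m \ge 1$ such that $mK - H$ is effective.
The second looks for $r(Y)$ curves on $Y$, and for $r(Y_{k_1})$ curves on
$Y_{k_1}$, with non-zero Gram determinants.

If the first search succeeds, then $Y$ is of general type.
If the second succeeds, then $\rho(Y) = r(Y)$ and
$\rho(Y_{k_1}) = r(Y_{k_1})$.
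In either case Proposition~\ref{prop:fromRho} gives the correct answers.
The first search succeeds in Kodaira dimension $2$.
The second succeeds under hypothesis (b), which holds in Kodaira dimension
at most $0$ by Proposition~\ref{prop:tate}.
\end{proof}

\section{Comparison to Ranks of Elliptic Curves}
\label{sec:elliptic}

By an \emph{elliptic fibration} we mean a morphism $f : Y \to B$ from a
smooth surface onto a smooth projective curve over $k$, whose generic fibre
$C$ is a smooth geometrically connected curve of genus $1$.
We do not require a section.
Let $J$ be the Jacobian of $C$, and let $m_b$ be the number of irreducible
components of the fibre over a closed point $b$.
The Shioda--Tate formula (see~\cite[\S 4]{Tat66b}) reads
\begin{equation} \label{eq:ST}
\rho(Y) = 2 + \rank J(k(B)) + \sum_b (m_b - 1) \ .
\end{equation}
Indeed, $\Pic(Y)$ has rank $\rho(Y)$ since $k$ is finite.
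The vertical classes form a subgroup of rank $1 + \sum_b (m_b-1)$, and the
quotient $\Pic(C)$ has rank $1 + \rank J(k(B))$.

Each such curve $C$ over $k(B)$ has a unique relatively minimal model
$Y_C \to B$, which can be found by enumeration.
The canonical class of $Y_C$ is numerically a rational multiple of the
class of a fibre.

\begin{lem} \label{lem:torsor}
Let $J$ be an elliptic curve over $k(B)$ such that the canonical class of
$Y_J$ is not numerically trivial, and let $C$ be a $J$-torsor.
Then $C$ has a $k(B)$-point if and only if the surfaces $Y_C$ and $Y_J$ are
isomorphic over $k$.
\end{lem}

\begin{proof}
If $C$ has a point, then $C \simeq J$ and so $Y_C \simeq Y_J$.
Conversely, let $\phi : Y_J \to Y_C$ be an isomorphism.
Both canonical classes are then non-zero multiples of a fibre.
So on both surfaces the vertical curves are exactly those of canonical
degree $0$, and $\phi$ preserves them.
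Both fibrations satisfy $f_*\calO = \calO_B$, so by the rigidity lemma
$\phi$ covers an automorphism of $B$.
It therefore carries the zero section to a section of $Y_C \to B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
An algorithm for (a) solves (b).

Suppose we have an algorithm for (c).
We add a third search to the proof of Theorem~\ref{thm:main}.
It looks for an elliptic fibration $Y \to B$, together with a non-constant
map from the generic fibre $C$ to an elliptic curve $W$ in Weierstrass form
over $k(B)$.
Such a map always exists with $W = J$, and any $W$ that we find is
isogenous to $J$.
If this search succeeds, we compute the ranks of $W$ over $k(B)$ and
$k_1(B)$.
Then \eqref{eq:ST} gives $\rho(Y)$ and $\rho(Y_{k_1})$, and
Proposition~\ref{prop:fromRho} applies.
A surface of Kodaira dimension $1$ has a pluricanonical fibration defined
over $k$, which is elliptic or quasi-elliptic.
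In view of Proposition~\ref{prop:tate}, one of the three searches always
succeeds.
This solves (a), as well as the problem over $\kbar$.

Finally, suppose we have an algorithm for (b).
Let $J$ be an elliptic curve over a global function field $F = k(B)$, where
$k$ is the field of constants.
Compute the degree of the canonical class of $Y_J$ in some projective
embedding.
If it is not positive, then $Y_J$ has Kodaira dimension at most $0$.
In that case $\rho(Y_J) = r(Y_J)$, and \eqref{eq:ST} gives the rank.

Otherwise we carry out a classical descent.
Choose $n \in \{2,3\}$ prime to $q$, and a non-empty finite set $\Sigma$ of
places containing those of bad reduction.
Let $F'$ be the maximal abelian extension of $F(J[n])$ of exponent $n$
which is unramified outside $\Sigma$.
It is a finite Galois extension of $F$, and Kummer theory computes it from
the $\Sigma$-units and the $\Sigma$-class group of $F(J[n])$.
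As in the proof of the weak Mordell--Weil theorem, the Kummer map is an
injection
\[ J(F)/nJ(F) \hookrightarrow H^1(\Gal(F'/F), J[n]) \]
into a finite computable group.
Each element of this group determines a $J$-torsor, which we construct by
Galois descent.
The element lies in the image if and only if the torsor has an $F$-point,
and Lemma~\ref{lem:torsor} lets us decide this.
So we can compute the order of $J(F)/nJ(F)$.
It equals $n^{\rank J(F)}\,|J(F)[n]|$, which determines the rank.
\end{proof}

\section{Listing Twisted Forms}
\label{sec:forms}

A \emph{$k$-form} of $X$ is a surface $X'$ over $k$ with
$\overline{X'} \simeq \overline{X}$.
Theorem~\ref{thm:main} compares two given forms.
To find all of them, we also need to bound their degrees.

\begin{thm} \label{thm:forms}
Let $X$ be a smooth surface over a finite field $k$ satisfying
\textup{(a)} or \textup{(b)} of Theorem~\ref{thm:main}.
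One can compute a finite list containing exactly one representative of each
isomorphism class of $k$-forms of $X$.
\end{thm}

\begin{proof}
In this proof, ``bounded'' means bounded by a number computable from $X$.
Let $X'$ be a form, and identify $\overline{X'}$ with $\overline{X}$.
The Galois action coming from $X'$ on $\Lambda(\overline{X})$ factors
through a finite group $G$, of order at most $|\GL_{b_2(X)}(\bbF_3)|$.
This group preserves the intersection form, the class $K$ and the ample
cone.
We first find a $G$-invariant ample class $A$ with $A^2$ and $|K \cdot A|$
bounded.

Let $H$ be the hyperplane class of $X$, and put $M = \sum_{g \in G} gH$.
If $X$ is of general type, find $m \ge 1$ with $mK - H$ effective.
Then $H \cdot gH \le mK \cdot H$, so we may take $A = M$.

Otherwise $X$ satisfies (b), so we know $\rho(\overline{X})$.
As in Proposition~\ref{prop:fromRho}, we can compute a bound $d$ for
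$(\overline{X},0)$ such that $H$ is a $d$-polarization.
We apply Section~\ref{sec:chains} over $\kbar$, and claim that $G$ fixes a
point $Q \in \calG$.
By Lemma~\ref{lem:basic}(a), the fixed point $M/\sqrt{M^2}$ lies in
$\calC$.
So we may assume that it lies in some $U_F$.
By parts (b) and (c) of that lemma, $G$ fixes $F$ and $K \cdot F = 0$.
Moreover $|K \cdot M| \le d\,|G| \le d\,(F \cdot M)$.
Consider the $G$-fixed points
\[ Q_t = \frac{M - tF}{\sqrt{M^2 - 2t\,(F \cdot M)}} \in \calH \ , \]
where $t$ increases from $0$ until $F \cdot Q_t = \eps$.
They satisfy $|K \cdot Q_t| \le d\,(F \cdot Q_t) \le d$, so they are nef by
Lemma~\ref{lem:cusp}.
The last of them lies in $\calG$, which proves the claim.
Proposition~\ref{prop:rounding} now gives an ample class $A_0$ with
$\|A_0\|_Q$ bounded.
Since $G$ preserves this norm, we may take $A = \sum_{g \in G} gA_0$.

Let $\tau$ be the order of the torsion subgroup of $\NS(\overline{X})$,
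which is computable by~\cite[\S 8]{PTvL15}.
For any lift $\tilde{A}$ of $A$ to $\NS(\overline{X'})$, the class
$\tau\tilde{A}$ is Galois invariant.
The corresponding component of the reduced Picard scheme of $X'$ is a
torsor under an abelian variety, so it has a $k$-point by Lang's theorem.
Since $\Br(k) = 0$, this point comes from a line bundle on $X'$.
By Proposition~\ref{prop:matsusaka}, we can thus compute $e$ such that
every form embeds in $\bbP^{e+1}$ with degree at most $e$.

List the finitely many smooth surfaces over $k$ of this kind.
Use Theorem~\ref{thm:main} to discard those which are not forms of $X$.
The remaining surfaces again satisfy (a) or (b), so the same theorem
removes the repetitions.
\end{proof}

\begin{thebibliography}{BGGP05}

\bibitem[BGGP05]{BGGP05}
M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez, and B.~Poonen,
\emph{Finiteness results for modular curves of genus at least 2},
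Amer. J. Math. \textbf{127} (2005).

\bibitem[Bom78]{Bom78}
E.~Bombieri, \emph{On exponential sums in finite fields, II},
Invent. Math. \textbf{47} (1978).

\bibitem[BM]{BM}
E.~Bombieri and D.~Mumford,
\emph{Enriques' classification of surfaces in char.~$p$}, II,
in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977;
III, Invent. Math. \textbf{35} (1976).

\bibitem[BLvL20]{BLvL20}
M.~Bright, A.~Logan, and R.~van Luijk,
\emph{Finiteness results for K3 surfaces over arbitrary fields},
Eur. J. Math. \textbf{6} (2020).

\bibitem[Cha13]{Cha13}
F.~Charles, \emph{The Tate conjecture for K3 surfaces over finite fields},
Invent. Math. \textbf{194} (2013).

\bibitem[DF15]{DF15}
G.~Di~Cerbo and A.~Fanelli,
\emph{Effective Matsusaka's theorem for surfaces in characteristic $p$},
Algebra Number Theory \textbf{9} (2015).

\bibitem[DO19]{DO19}
T.-C.~Dinh and K.~Oguiso,
\emph{A surface with discrete and non-finitely generated automorphism
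group}, Duke Math. J. \textbf{168} (2019).

\bibitem[DOYZ26]{DOYZ26}
T.-C.~Dinh, K.~Oguiso, X.~Yu, and Q.~Zhou,
\emph{A rational surface with discrete and non-finitely generated
automorphism group}, arXiv:2609.40045.

\bibitem[EGA3]{EGA3}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III,
premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Got78]{Got78}
G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das
Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978).

\bibitem[IIK21]{IIK21}
K.~Ito, T.~Ito, and T.~Koshikawa,
\emph{CM liftings of K3 surfaces over finite fields and their applications
to the Tate conjecture}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[KMP16]{KMP16}
W.~Kim and K.~Madapusi Pera, \emph{2-adic integral canonical models},
Forum Math. Sigma \textbf{4} (2016).

\bibitem[LMS14]{LMS14}
M.~Lieblich, D.~Maulik, and A.~Snowden,
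\emph{Finiteness of K3 surfaces and the Tate conjecture},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[Lip78]{Lip78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes},
Ann. of Math. \textbf{107} (1978).

\bibitem[MP15]{MP15}
K.~Madapusi Pera,
\emph{The Tate conjecture for K3 surfaces in odd characteristic},
Invent. Math. \textbf{201} (2015).

\bibitem[Mau14]{Mau14}
D.~Maulik, \emph{Supersingular K3 surfaces for large primes},
Duke Math. J. \textbf{163} (2014).

\bibitem[NN81]{NN81}
M.~S.~Narasimhan and M.~V.~Nori,
\emph{Polarisations on an abelian variety},
Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981).

\bibitem[NO85]{NO85}
N.~Nygaard and A.~Ogus,
\emph{Tate's conjecture for K3 surfaces of finite height},
Ann. of Math. \textbf{122} (1985).

\bibitem[Ogu20]{Ogu20}
K.~Oguiso, \emph{A surface in odd characteristic with discrete and
non-finitely generated automorphism group},
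Adv. Math. \textbf{375} (2020).

\bibitem[Poo14]{Poo14}
B.~Poonen, \emph{Undecidable problems: a sampler},
in: Interpreting G\"odel, Cambridge Univ. Press, 2014.

\bibitem[PTvL15]{PTvL15}
B.~Poonen, D.~Testa, and R.~van Luijk,
\emph{Computing N\'eron--Severi groups and cycle class groups},
Compos. Math. \textbf{151} (2015).

\bibitem[Ste85]{Ste85}
H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces},
Math. Z. \textbf{189} (1985).

\bibitem[Tat66a]{Tat66a}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields},
Invent. Math. \textbf{2} (1966).

\bibitem[Tat66b]{Tat66b}
J.~Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a
geometric analog}, S\'eminaire Bourbaki, Exp.~306 (1966).

\bibitem[Tat94]{Tat94}
J.~Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology},
in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, 1994.

\bibitem[Tot10]{Tot10}
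B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2},
Duke Math. J. \textbf{154} (2010).

\bibitem[Tru18]{Tru18}
T.~T.~Truong,
\emph{Bounded birationality and isomorphism problems are computable},
arXiv:1801.00901.

\bibitem[Yas21]{Yas21}
T.~Yasuda, \emph{The isomorphism problem of projective schemes and related
algorithmic problems}, arXiv:2107.09277.

\end{thebibliography}

\end{document}
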